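\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\lc}{\mathrm{lc}}
\newcommand{\ord}{\mathrm{ord}\,}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Zer}{\mathrm{Zer}\,}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Property}[Theorem]{Property}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Lemma}[Theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}
\title{Equisingularity types of the higher order polars of plane curves
\footnotetext{
\begin{minipage}[t]{4.5in}
{\small 2020 {\it Mathematics Subject Classification:\/} Primary 32S05; Secondary 14H20, 37F10.\\
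Key words and phrases: plane curve, higher order polar, threshold semi-root, Newton map.}
\end{minipage}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In \cite{Forum} Garc\'{\i}a Barroso and Gwo\'zdziewicz refined Casas-Alvero's decomposition of the higher order polars of a plane branch. We find all the equisingularity types of the pair formed by a branch and its polar of any given order, and we do the same for the second polar of an arbitrary reduced curve. For every order we also characterize the reduced curves whose equisingularity type determines that of the pair.
\end{abstract}

\section{Introduction}

\noindent In \cite{Casas} Casas-Alvero extended Merle's theorem \cite{Merle} to the polars $f^{(k)}=\partial^k f/\partial y^k$ of a branch $f(x,y)=0$. He grouped the branches of $f^{(k)}$ into bunches $\Gamma^{(i)}$ according to their contact with $f$. Garc\'{\i}a Barroso and Gwo\'zdziewicz \cite[Theorem 6.2]{Forum} split each bunch as $\Gamma^{(i)}_1\Gamma^{(i)}_2$. They found the number and the characteristic of the branches of $\Gamma^{(i)}_2$, which they named {\em threshold semi-roots}. For $\Gamma^{(i)}_1$ they found the number of Newton-Puiseux roots and the first $i-1$ characteristic exponents, which leaves its equisingularity type open.

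\medskip

\noindent In \cite{QO} the same authors carried this theorem over to quasi-ordinary singularities. They also factorized the higher order polars of reducible germs along the Eggers tree, generalizing the lemma of Kuo and Lu \cite{KL}. These theorems give conditions that a polar must satisfy, but do not say which curves occur as polars. Other works, such as \cite{HHI} for $k=1$ and \cite{MSZ} for $k=2$, study a generic member of an equisingularity class of branches.

\medskip

\noindent In this paper we consider all the members of a class, and we ask which pairs $(f,g)$ are equisingular to a pair $(\tilde f,\tilde f^{(k)})$. As in \cite{Forum}, the coordinates are fixed. Theorem~\ref{main} gives two combinatorial conditions which are necessary and sufficient in the following cases.

\begin{itemize}
\item {\em The order $k$ is arbitrary and $f$ is a branch}, or more generally all the $k$-vertices of $f$ are elementary in the sense of Section~\ref{sec:sym}. For a branch the conditions are those of \cite[Theorem 6.2]{Forum}, together with the contacts between the threshold semi-roots, which are implicit in that paper. Thus the factors $\Gamma_1^{(i)}$ take, independently of each other, all the types which that theorem does not exclude (Corollary~\ref{branch}).
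\item {\em The order is $k=2$ and $f$ is any reduced curve.} Here a restriction appears besides the count of roots of Kuo-Lu type. At each vertex of the Kuo-Lu tree of $f$, the roots of the second polar leave the tree in at least as many different directions as there are vertices immediately above it.
\end{itemize}

\noindent For {\em every} $k$ and {\em every} reduced $f$, Theorem~\ref{rigid} decides whether the type of $(f,f^{(k)})$ is constant on the equisingularity class of $f$. We do not obtain the full list of types for all reducible curves when $k\geq 3$; Remark~\ref{open} states what is missing.

\medskip

\noindent To realize a given type we translate clusters of Newton-Puiseux roots. By an equivariant Hensel lemma, this reduces the problem to existence and transversality statements for polynomials in one variable. For branches they follow from Rolle's theorem and a computation of coefficients. For $k=2$ we use the Newton map $z-F/F'$. The new restriction is then a case of Fatou's theorem that every attracting fixed point attracts a critical point (see \cite[\S 8]{Milnor}). Transversality comes from Thurston's contraction principle, in the form developed by Epstein \cite{Epstein} and Levin \cite{Levin}. We prove directly all that we need from dynamics.

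\section{Puiseux series and pairs of curves}

\noindent We use the language of \cite{Forum}. The {\em contact order} $O(\phi,\psi)$ of two Puiseux series is the order of $\phi-\psi$. A {\em pseudo-ball} is a set $B=\{\psi: O(\alpha,\psi)\geq h(B)\}$, where the {\em height} $h(B)$ is a positive rational number. Its elements are written
\[
\psi=\lambda_B+(\lc_B\psi)\,x^{h(B)}+\cdots ,
\]
where $\lambda_B$ has only terms of order less than $h(B)$. For $p\in\bC$ we call $B_p=\{\psi\in B:\lc_B\psi=p\}$ a {\em cell} of $B$, of height $h(B)$. A cell contains every pseudo-ball of greater height that it meets.

\medskip

\noindent Throughout, $f\in\bC[[x,y]]$ is reduced and $1\leq k<\ord f(0,y)<\infty$. The series $g\in\bC[[x,y]]$ satisfies $g(0,y)\neq0$; it may have multiple factors, or factors in common with $f$. By its {\em roots} we mean its Newton-Puiseux roots. They form the set $\Zer g$, and we count them with multiplicities. The {\em contact} of two branches is the largest contact order between a root of one and a root of the other.

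\medskip

\noindent Choose $N$ such that all the roots under consideration lie in $\bC[[t]]$, where $t=x^{1/N}$. The group $\bU_N$ of $N$th roots of unity acts by {\em conjugation}: $(\epsilon*\psi)(t)=\psi(\epsilon t)$. Two pairs $(f,g)$ and $(\tilde f,\tilde g)$ are {\em equisingular} if there is a bijection $\Zer fg\to\Zer\tilde f\tilde g$ which commutes with conjugation and preserves the contact orders and the multiplicities in each member of the pair. This is the usual notion relative to the axis $x=0$: it amounts to a bijection between the branches that preserves their exponents in each member, their characteristics and their contacts. For $g=\tilde g=1$ we get the equisingularity of $f$ and $\tilde f$.

\medskip

\noindent For a pseudo-ball $B$ put
\[
F_B(z)=\prod_{\alpha\in B}(z-\lc_B\alpha),\qquad G_B(z)=\prod_{\gamma\in B}(z-\lc_B\gamma),
\]
where $\alpha$ and $\gamma$ run over the roots of $f$ and $g$. Let $m(B)=\deg F_B$, and let $s(B)$ be the number of distinct roots of $F_B$. We call $B$ a {\em $k$-vertex} of $f$ if $s(B)\geq2$ and $m(B)>k$.

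\medskip

\noindent Conjugation permutes the $k$-vertices, and $\lc_{\epsilon*B}(\epsilon*\psi)=\epsilon^{Nh(B)}\lc_B\psi$. Let $N_B$ be the least positive integer with $\lambda_B\in\bC[[x^{1/N_B}]]$, and let $n_B$ be the denominator of $N_Bh(B)$. The stabilizer of $B$ is $\bU_{N/N_B}$, and it acts on the cells of $B$ through the multiplication of $p$ by the elements of $\bU_{n_B}$. Call a polynomial {\em $n$-symmetric} if it has the form $z^aH(z^n)$. Then $F_B$ and $G_B$ are $n_B$-symmetric.

\subsection{Pairs of polynomials}

\noindent For nonzero $F,G\in\bC[z]$ denote by $m_p$ and $\nu_p$ the multiplicities of $p$ in $F$ and in $G$. A root $p$ of $G$ is {\em terminal} if $m_p<k$, and {\em free} if $m_p=0$. The {\em excess} of the pair is
\[
\exc_k(F,G)=\sum_{p\ \mathrm{free}}(\nu_p-1)+\sum_{0<m_p<k}\nu_p .
\]
The pair is {\em $k$-admissible} if $F$ has $s\geq2$ distinct roots, $\deg G=\deg F-k>0$, $\nu_p=m_p-k$ whenever $m_p\geq k$, and $\exc_k(F,G)\leq s-2$.

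\medskip

\noindent Two pairs $(F,G)$, $(\tilde F,\tilde G)$ of $n$-symmetric polynomials have the same {\em pattern} if some bijection between the sets of roots of $FG$ and $\tilde F\tilde G$ commutes with multiplication by $\bU_n$ and preserves $m_p$ and $\nu_p$.

\section{Displacement of Newton-Puiseux roots}

\noindent The conditions of the main theorem are the following.
\begin{enumerate}
\item[(A)] Every pseudo-ball containing exactly $m\geq k$ roots of $f$ contains exactly $m-k$ roots of $g$.
\item[(B)] $\exc_k(F_B,G_B)\leq s(B)-2$ for every $k$-vertex $B$ of $f$.
\end{enumerate}
Both depend only on the equisingularity type of $(f,g)$. The first one comes from \cite[Lemma 3.1]{Forum}, which we recall.

\begin{Lemma}\label{KL}
If $g=f^{(k)}$ and $m(B)\geq k$, then $G_B$ is proportional to $F_B^{(k)}$. In particular $(f,f^{(k)})$ satisfies {\rm (A)}.
\end{Lemma}

\begin{proof}
The term of lowest order in $x$ of $f(x,\lambda_B+zx^{h(B)})$ is $Cx^qF_B(z)$, with $C\neq0$. Differentiate $k$ times in $z$ and compare with the same formula for~$g$.
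\end{proof}

\noindent A {\em terminal cell} is a cell $B_p$ such that $B$ is a $k$-vertex and $p$ is a terminal root of $G_B$.

\begin{Property}\label{cells}
Assume {\rm (A)}. For every $k$-vertex $B$ the pair $(F_B,G_B)$ satisfies $\nu_p=m_p-k$ whenever $m_p\geq k$. The series $g$ has $\ord f(0,y)-k$ roots, and each of them lies in exactly one terminal cell.
\end{Property}

\begin{proof}
The roots of $fg$ in $B_p$ lie in one pseudo-ball contained in $B_p$, and (A) applied to it gives the first claim. Applied to a pseudo-ball containing $\Zer fg$, it gives the number of roots of $g$. The smallest pseudo-ball containing $\Zer f$ is a $k$-vertex, and by (A) it contains $\Zer g$.

Suppose that a root $\gamma$ of $g$ lies in a cell $B_p$ of a $k$-vertex with $m_p\geq k$. Then $m_p>k$. The smallest pseudo-ball containing $B_p\cap\Zer f$ is a $k$-vertex which contains $m_p-k$ roots of $g$, hence it contains $\gamma$. Repeating this step we reach a terminal cell. Terminal cells are pairwise disjoint, since they contain no $k$-vertex.
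\end{proof}

\noindent Let $\cD$ be the finite set of those cells of $k$-vertices which meet $\Zer fg$. For $u=(u_D)\in\bC[[t]]^{\cD}$ and $\psi\in\Zer fg$ put
\[
\psi^u=\psi+\sum_{D\in\cD,\ \psi\in D}x^{h(D)}u_D,\qquad
f^u=\prod_\alpha(y-\alpha^u),\qquad g^u=\prod_\gamma(y-\gamma^u).
\]
Let $\bU_N$ act on the vectors $u$ by $(\epsilon u)_{\epsilon*D}=\epsilon^{Nh(D)}(\epsilon*u_D)$. Then
\begin{equation}\label{equiv}
(\epsilon*\psi)^{\epsilon u}=\epsilon*(\psi^u).
\end{equation}

\begin{Lemma}\label{move}
Let $u$ be invariant. Suppose that for each $k$-vertex $B$ the numbers $p+u_{B_p}(0)$, where $B_p\in\cD$, are pairwise distinct. Then $f^u,g^u\in\bC[[x]][y]$, and $(f^u,g^u)$ is equisingular to $(f,g)$.
\end{Lemma}

\begin{proof}
By (\ref{equiv}) it suffices to show that $\psi\mapsto\psi^u$ preserves contact orders. Let $\rho=O(\psi,\psi')<\infty$. A cell containing only one of $\psi,\psi'$ has height at least $\rho$. If all such cells in $\cD$ have height greater than $\rho$, then $O(\psi^u,\psi'^u)=\rho$. Otherwise $\psi\in B_p$ and $\psi'\in B_{p'}$ for a $k$-vertex $B$ of height $\rho$ and $p\neq p'$. The coefficient of $x^\rho$ in $\psi^u-\psi'^u$ is then $p+u_{B_p}(0)-p'-u_{B_{p'}}(0)\neq0$.
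\end{proof}

\begin{Corollary}\label{replace}
In each conjugacy class of $k$-vertices choose one $B$, and choose a pair of monic $n_B$-symmetric polynomials with the pattern of $(F_B,G_B)$. Then some pair equisingular to $(f,g)$ has the chosen polynomials at the corresponding vertices.
\end{Corollary}

\begin{proof}
Let $\pi$ be the bijection of roots given at $B$. Put $u_{B_p}=\pi(p)-p$. As $\pi$ commutes with $\bU_{n_B}$, these values extend to an invariant constant vector $u$, and Lemma~\ref{move} applies. For $\psi\in B_p$ the coefficient of $x^{h(B)}$ in $\psi^u$ is $\pi(p)$.
\end{proof}

\subsection{Flexible polynomials}

\noindent Let $F$ be a monic polynomial of degree at least $k$ with $s\geq2$ distinct roots. Take $G=F^{(k)}$, and let $S$ be the set of roots of $FG$. For $u\in\bC^S$ put
\[
F_u=\prod_{p\in S}(z-p-u_p)^{m_p},\qquad T_u=\prod_{p\ \mathrm{terminal}}(z-p-u_p)^{\nu_p},\qquad T=T_0.
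\]
Let $\cR_F(u)$ be the remainder of $F_u^{(k)}$ on division by $T_u$, so that $\cR_F(0)=0$. We call $F$ {\em $k$-flexible} if the differential of $\cR_F$ at $0$ maps $\bC^S$ onto the space of polynomials of degree less than $\deg T$. This property is preserved by affine changes of $z$.

\medskip

\noindent Put $\dot F=-F\sum_p m_pu_p/(z-p)$. Differentiating the division identity, we see that the differential sends $u$ to the class modulo $T$ of $\dot F^{(k)}+G\sum\nu_pu_p/(z-p)$, the sum being over the terminal roots. By the Chinese remainder theorem it is given by its components
\begin{equation}\label{diff}
(\dot F+u_pF')^{(k)}\ \bmod\ (z-p)^{\nu_p},\qquad p\ \hbox{terminal}.
\end{equation}

\begin{Property}\label{flexexc}
If $F$ is $k$-flexible then $\exc_k(F,F^{(k)})\leq s-2$.
\end{Property}

\begin{proof}
The map $\cR_F$ vanishes on the plane of the vectors $u_p=\beta+\beta'p$, which come from affine changes of $z$. Hence $\#S-\deg T\geq2$. The left side equals $s-\exc_k(F,F^{(k)})$.
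\end{proof}

\noindent We need Hensel's lemma in an equivariant form.

\begin{Lemma}\label{Hensel}
Let $E\in\bC[[t,u_1,\dots,u_a]]^b$ vanish at the origin, and let $\frac{\partial E}{\partial u}(0,0)$ be surjective. Suppose that a finite group acts $\bC$-linearly on $V=(t\bC[[t]])^a$ and preserves, for every $l$, the sets $t^lV$ and $\{u\in V:E(t,u)\equiv0 \bmod t^l\}$. Then $E(t,u)=0$ for some invariant $u\in V$.
\end{Lemma}

\begin{proof}
The vector $0$ is a solution modulo $t$. Let $u$ be an invariant solution modulo $t^l$. For $v\in t^{l-1}V$ we have $E(t,u+v)\equiv E(t,u)+\frac{\partial E}{\partial u}(0,0)v \bmod t^{l+1}$. So those $v$ for which $u+v$ is a solution modulo $t^{l+1}$ form a nonempty affine space, stable under the group. The average of an orbit is an invariant point of this space. The successive corrections converge $t$-adically.
\end{proof}

\begin{Proposition}\label{lift}
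Assume {\rm (A)}. Suppose that at every $k$-vertex $B$ the polynomial $F_B$ is $k$-flexible and $G_B$ is proportional to $F_B^{(k)}$. Then $(f,g)$ is equisingular to $(\tilde f,\tilde f^{(k)})$ for some $\tilde f\in\bC[[x]][y]$.
\end{Proposition}

\begin{proof}
Treat the $u_D$ as indeterminates. For a $k$-vertex $B$ and $\psi\in\Zer fg$ put
\[
\lambda_B^u=\lambda_B+\sum_{D\in\cD,\ B\subset D}x^{h(D)}u_D,\qquad \zeta_\psi=x^{-h(B)}(\psi^u-\lambda_B^u).
\]
If $\psi\in B_p$, then $\zeta_\psi\in\bC[[t,u]]$ and $\zeta_\psi\equiv p+u_{B_p}\bmod t$. If $\psi\notin B$, put $\rho=O(\psi,\lambda_B)<h(B)$. A cell of height less than $\rho$ contains $\psi$ if and only if it contains $B$. Hence $\psi^u-\lambda_B^u$ is $x^\rho$ times a unit of $\bC[[t,u]]$, and $1/\zeta_\psi\in t\bC[[t,u]]$.

Up to a factor independent of $z$, the polynomial $f^u(x,\lambda_B^u+zx^{h(B)})$ equals
\[
\mathcal F_B=\prod_{\alpha\in B}(z-\zeta_\alpha)\prod_{\alpha\notin B}(1-z/\zeta_\alpha)\in\bC[[t,u]][z].
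\]
Let $E_B$ be the remainder of $\partial^k\mathcal F_B/\partial z^k$ on division by $\prod(z-\zeta_\gamma)$, where $\gamma$ runs over the roots of $g$ in the terminal cells of $B$. Then
\[
E_B\equiv\cR_{F_B}\bigl((u_{B_p})_p\bigr)\bmod t.
\]
For different $B$ the right sides involve disjoint sets of indeterminates. So the system $E=(E_B)$ vanishes at the origin, and $\frac{\partial E}{\partial u}(0,0)$ is surjective. By (\ref{equiv}) and its analogue for $\lambda_B^u$, the polynomial $E_{\epsilon*B}(t,\epsilon u)$ is obtained from $E_B(t,u)$ by conjugating the coefficients, rescaling $z$ and multiplying by a nonzero constant.

Thus Lemma~\ref{Hensel} gives an invariant $u$, with $u(0)=0$, at which all the $E_B$ vanish. By Lemma~\ref{move} the pair $(f^u,g^u)$ is equisingular to $(f,g)$. By Property~\ref{cells} every $\gamma^u$ is a root of $(f^u)^{(k)}$, with at least its multiplicity in $g^u$. These two polynomials have the same degree in $y$, so they are proportional. Take $\tilde f=f^u$.
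\end{proof}

\section{Derivatives of symmetric polynomials}\label{sec:sym}

\noindent A monic $n$-symmetric polynomial with at least two distinct roots can be written
\begin{equation}\label{shape}
F=z^{m_0}P(z^n),\qquad P(Z)=\prod_{j=1}^r(Z-c_j)^{m_j},
\end{equation}
where $r\geq1$, $m_j\geq1$ for $j\geq1$, and $c_0=0,c_1,\dots,c_r$ are distinct. If $n=1$ we first translate $z$ so that $m_0\geq1$. We call $(n;m_0,\dots,m_r)$ the {\em shape} of $F$, and we put $M=\deg F$. In this section $M>k$. The shape is {\em elementary} if
\[
r=1\quad\hbox{or}\quad M-k<n.
\]
A $k$-vertex $B$ is {\em elementary} if the shape of $F_B$, with $n=n_B$, is elementary. This depends only on the equisingularity type of $f$.

\medskip

\noindent Put $a=m_0-k$ if $m_0\geq k$. Otherwise put $a=[M-k \bmod n]$, where the brackets denote the least nonnegative residue. The polynomial $F^{(k)}$ is $n$-symmetric and divisible by $z^a$.

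\begin{Lemma}\label{positive}
For generic positive $c_1,\dots,c_r$, and for every $c_1\neq0$ if $r=1$, the following hold:
\begin{enumerate}
\item the multiplicity of $0$ in $F^{(k)}$ is $a$;
\item every nonzero terminal root of $F^{(k)}$ is simple and free;
\item $F$ is $k$-flexible.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $r=1$ we rescale $z$ so that $c_1=1$. All the coefficients of a polynomial with positive roots are nonzero, which gives the first statement.

For the second we use Rolle's theorem as in \cite[Lemma 5.2]{Forum}. Suppose that $H$ has only positive roots. The derivative of $z^bH(z^n)$ is $z^{b'}H_1(z^n)$, where $H_1=bH+nZH'$ if $b>0$, and $H_1=nH'$ if $b=0$. The polynomial $H_1$ has a root between any two consecutive roots of $H$. If $b>0$ it also has one between $0$ and the least root of $H$. Together with the roots inherited from the multiple roots of $H$, these exhaust its degree. So the roots of $H_1$ are positive, and those not inherited are simple. By induction, a nonzero multiple root $p$ of $F^{(k)}$ has $m_p\geq k+2$, and is not terminal.

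Write $F^{(k)}=z^aH(z^n)$, and take $j\geq1$ with $m_j<k$. When $c_j$ is the largest of the $c_i$, the Taylor coefficients of $F$ at $c_j^{1/n}$ are positive in the degrees $m_j,\dots,M$, so $H(c_j)\neq0$. Since $H(c_j)$ is a polynomial in $c_1,\dots,c_r$, it is generically nonzero. This proves the second statement.

For a nonzero terminal root $p$, the variable $u_p$ occurs in (\ref{diff}) only in the component at $p$, with coefficient $F^{(k+1)}(p)\neq0$. It remains to show that the component at $0$ is surjective when $m_0<k$ and $a>0$. Write $k+a=m_0+qn$; then $1\leq q\leq\deg P$. Take $u_p=0$ unless $p^n=c_1$. Then $\dot F$ runs over all the polynomials $z^{m_0}P_1(z^n)\pi(z)$, where $P_1=P/(Z-c_1)$ and $\deg\pi<n$. The coefficients of $z^k,\dots,z^{k+a-1}$ in $\dot F$ are those of $z^{n-a},\dots,z^{n-1}$ in $\pi$, multiplied by the nonzero coefficient of $Z^{q-1}$ in $P_1$. So they are arbitrary.
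\end{proof}

\begin{Corollary}\label{elementary}
Fix an elementary shape. For every $F$ of this shape the pair $(F,F^{(k)})$ is $k$-admissible. All the $k$-admissible pairs $(F,G)$ of $n$-symmetric polynomials with $F$ of this shape have the same pattern.
\end{Corollary}

\begin{proof}
If $M-k<n$, then every $n$-symmetric polynomial of degree $M-k$ is a monomial. By this remark or by Lemma~\ref{positive}, only the root $0$ contributes to $\exc_k(F,F^{(k)})$. It contributes at most $n-1$ if $m_0>0$, and at most $n-2$ if $m_0=0$. In both cases this is at most $s-2$.

The second claim is clear if $M-k<n$. Let $r=1$, so that $s-2$ equals $n-1$ if $m_0>0$ and $n-2$ if $m_0=0$. A $\bU_n$-orbit of nonzero roots contributes a multiple of $n$ to the excess. Hence the nonzero terminal roots of $G$ are simple and free. If $m_0<k$, the bound on the excess gives $\nu_0<n$, while $\nu_0\equiv M-k\pmod n$. So $\nu_0=a$ in all cases. The degree of $G$ now determines the number of nonzero free roots.
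\end{proof}

\begin{Lemma}\label{nonelementary}
If the shape is not elementary, then for some $F$ of this shape $\exc_k(F,F^{(k)})$ is larger than for the polynomials of Lemma~\ref{positive}.
\end{Lemma}

\begin{proof}
We have $r\geq2$ and $k\leq M-n$. It suffices to obtain $\nu_0\geq a+n$ with $m_0<k$, or a nonzero terminal root which is multiple or not free.

\medskip
\noindent (I) $m_0<k$. Here $k+a=m_0+qn$ with $0<q<\deg P$. Fix distinct positive $c_2,\dots,c_r$. The coefficient of $Z^q$ in $P$ is a polynomial in $c_1$ with at least two terms, all of the same sign. So it has a root $c_1\notin[0,\infty)$, and for this root $\nu_0\geq a+n$.

\medskip
\noindent (II) $m_0\geq k$ and, say, $m_1<k$. Take $c_1=1$, $c_2=1-\beta$, and distinct $c_3,\dots,c_r\in(0,1)$. The coefficient of $w^k$ in $F(1+w)$ is a polynomial in $\beta$ with nonnegative coefficients. The terms $\beta^{m_2}$ and $\beta^{m_2-1}$ occur in it, because $m_1+1\leq k\leq M-nm_2$. So it has a root $\beta\notin[0,\infty)$. For this root the $c_j$ are distinct and $F^{(k)}(1)=0$.

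\medskip
\noindent (III) $m_j\geq k$ for all $j\geq 0$. Fix $0<c_1<\dots<c_{r-1}$, and let $c=c_r$ vary in $\Omega=\bC\setminus\{c_0,\dots,c_{r-1}\}$. Up to a constant,
\[
F^{(k)}=z^{m_0-k}H_c(z^n)\prod_{j=1}^r(z^n-c_j)^{m_j-k},
\]
where $H_c$ is monic, depends polynomially on $c$, and vanishes at none of $c_0,\dots,c_r$ for $c\in\Omega$. For real $c$ its roots are real. Indeed, each of the $k$ differentiations replaces a polynomial $H$ by $bH+nZH'$ with $b>0$, and Rolle's theorem applies to $|Z|^{b/n}H(Z)$.

Suppose that $H_c$ has simple roots for all $c\in\Omega$. They are then holomorphic functions of $c$ in the upper half-plane, and they extend to $\Omega$ by Schwarz reflection. By the Gauss-Lucas theorem they are $O(1+|c|)$, so they are affine functions of $c$. For $c>c_{r-1}$, Rolle's theorem applied to $F^{(k-1)}$ gives a root in $(c_{r-1},c)$, and by continuity it is always the same affine function. It must be $c_{r-1}+\kappa(c-c_{r-1})$ with $0<\kappa<1$. This vanishes at a negative $c$, which contradicts $H_c(0)\neq0$.
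\end{proof}

\section{Roots of second derivatives}

\noindent In this section $k=2$. Suppose that $F$ has $s\geq2$ distinct roots, of which $s_2$ are multiple. If $\deg G=\deg F-2$ and $\nu_p=m_p-2$ at the multiple roots of $F$, then the multiplicities of the terminal roots add up to $s+s_2-2$. Therefore
\begin{equation}\label{fatou}
\exc_2(F,G)\leq s-2\iff G\hbox{ has at least $s_2$ distinct free roots.}
\end{equation}
The next proof follows the method of \cite{Epstein} and \cite{Levin}: a failure of transversality gives a quadratic differential fixed by push-forward, which is impossible by contraction.

\begin{Proposition}\label{flex2}
Every monic polynomial $F$ with at least two distinct roots is $2$-flexible. In particular $F''$ has at least $s_2$ distinct free roots.
\end{Proposition}

\begin{proof}
The second claim follows from the first, Property~\ref{flexexc} and (\ref{fatou}). Put $\phi=F'/F$. Let $\Psi$ be the space of the fractions $\psi=b/T$, where $b$ is a polynomial with $\deg b<\deg T$. For $p\in S$ define
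\[
\rho_p(\psi)=-\Res_p(\psi\phi')\ \hbox{ if }F(p)=0,\qquad
\rho_p(\psi)=\Res_p(\psi/F^2)\ \hbox{ if $p$ is free.}
\]

\noindent {\em Step 1. The map $\rho=(\rho_p):\Psi\to\bC^S$ is injective.}
Suppose that $\rho(\psi)=0$. The function $q=\psi F''/F=\psi(\phi'+\phi^2)$ has poles only at roots of $F$, and it is $O(z^{-3})$ at infinity. Let $\cN=z-1/\phi$ be the Newton map, so that $\cN'=(\phi'+\phi^2)/\phi^2$. For generic $v\in\bC$ consider
\[
\omega=\frac{q}{\cN'\,(\cN-v)}=\frac{\psi\phi^2}{\cN-v}=\frac{\psi}{F^2}\cdot\frac{F'^3}{(z-v)F'-F}.
\]
It is $O(z^{-4})$ at infinity, and its poles lie in $S\cup\cN^{-1}(v)$.

Let $p$ be free. The derivatives of $F'$ and of $(z-v)F'-F$ are divisible by $F''$, and $(p-v)F'(p)-F(p)\neq0$. So the last fraction above is constant modulo $(z-p)^{\nu_p}$, and $\Res_p\omega$ is a multiple of $\rho_p(\psi)=0$.

Let $F(p)=0$, and put $\eta=(z-p)\phi-1=\phi\,(\cN-p)$. Using $\phi\,(z-\cN)=1$ and $\eta'=\phi+(z-p)\phi'$ we get
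\[
\omega-\frac{q}{z-v}+\frac{\psi\phi'}{p-v}=\frac{\psi}{(z-v)(p-v)}\left(\eta'-\frac{\eta}{\cN-v}\right).
\]
The right side is regular at $p$. Indeed, if $p$ is a multiple root, then $\psi$ and $\eta$ are regular there. If $p$ is simple, then $\eta=((z-p)F'-F)/F$ vanishes to order $\nu_p+1$, because its numerator has derivative $(z-p)F''$. As $\rho_p(\psi)=0$, we obtain $\Res_p\omega=\Res_p\bigl(q/(z-v)\bigr)$.

The residue theorem for $\omega$ and for $q/(z-v)$ now gives
\begin{equation}\label{push}
q(v)=\sum_{\cN(z)=v}\frac{q(z)}{\cN'(z)^2}.
\end{equation}
Each root $p$ of $F$ is a fixed point of $\cN$ with $\cN'(p)=1-1/m_p\in[0,1)$. Hence a union $U$ of small open discs centered at these roots satisfies $\cN(\overline U)\subset U$. By (\ref{push}) and a change of variables, the area integrals satisfy
\[
\int_{\bC\setminus U}|q|\leq\int_{\cN^{-1}(\bC\setminus U)}|q|.
\]
The first integral is finite. The second domain is contained in the first, and it misses a neighborhood of $\overline U$. So $q$ vanishes on an open set, and $\psi=0$.

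\medskip
\noindent {\em Step 2. The kernel $K$ of (\ref{diff}) embeds in the annihilator of $\rho(\Psi)$.}
For $u\in K$ put $W=F\dot F'-F'\dot F$. Let $\xi_p=u_p$ if $F(p)=0$, and $\xi_p=W(p)$ if $p$ is free. We claim that
\begin{equation}\label{pairing}
\Res_p(\psi W/F^2)=\xi_p\,\rho_p(\psi)\qquad\hbox{for all }\psi\in\Psi,\ p\in S.
\end{equation}
Let $p$ be free. By (\ref{diff}) the polynomial $\dot F''$ vanishes at $p$ to order at least $\nu_p-1$, and so does $W'=F\dot F''-F''\dot F$. Hence $W\equiv W(p)\bmod(z-p)^{\nu_p}$, which gives~(\ref{pairing}).

Let $F(p)=0$, and put $H=\dot F+u_pF'$. Then $H/F$ is regular at $p$, and $(H/F)'=W/F^2+u_p\phi'$. It suffices to show that $\psi\,(H/F)'$ is regular at $p$. This is clear unless $p$ is terminal. In that case $p$ is a simple root, $H(p)=0$, and $(z-p)^{\nu_p}$ divides $H''$ by (\ref{diff}). So $FH'-F'H$ vanishes at $p$, and its derivative $FH''-F''H$ vanishes to order at least $\nu_p+1$. Thus $(H/F)'$ vanishes to order at least $\nu_p$, and (\ref{pairing}) is proved.

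Since $\psi W/F^2=O(z^{-3})$ at infinity, we get $\sum_p\xi_p\rho_p(\psi)=0$. The linear map $u\mapsto\xi$ is injective on $K$: if $\xi=0$ then $\dot F=0$, and (\ref{diff}) gives $u_p=0$ at the free roots as well.

\medskip
\noindent By the two steps $\dim K\leq\#S-\deg T$, so the differential is surjective.
\end{proof}

\noindent We now show that (\ref{fatou}) is the only restriction on the pattern. The polynomials in Step 1 below are closely related to the critically fixed rational maps studied in \cite{CGNPP}. In dynamics one would change their multipliers by quasiconformal surgery; we use an algebraic deformation instead.

\begin{Proposition}\label{exist}
Every $2$-admissible pair $(F,G)$ of monic $n$-symmetric polynomials has the pattern of $(\tilde F,\tilde F'')$ for some monic $n$-symmetric polynomial $\tilde F$.
\end{Proposition}

\begin{proof}
Write $F$ as in (\ref{shape}). Split $\{0,\dots,r\}$ into $I=\{j:m_j\leq1\}$ and $J=\{j:m_j\geq2\}$. The function $z^2G/F$ depends only on $Z=z^n$, and
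\begin{equation}\label{defR}
\frac{z^2G}{F}=\frac{R(Z)}{\prod_{j=1}^r(Z-c_j)^2},
\end{equation}
where $R$ is monic of degree $2r$. Moreover $R(c_j)=0$ if and only if $j\in I$. The pattern is determined by the shape, the multiplicities in $R$ of the $c_j$, and the list of the multiplicities of the other roots of $R$.

Let $L$ be the number of these other roots. Then $G$ has $nL+\delta$ distinct free roots, where $\delta\in\{0,1\}$, and $\delta=1$ only if $m_0=0$ and so $n\geq2$. We have $s_2=n\,\#J$ if $0\in I$, and $s_2=n(\#J-1)+1$ if $0\in J$. In both cases the condition in (\ref{fatou}) is equivalent to $L\geq\#J$, that is,
\begin{equation}\label{count}
R\hbox{ has at least $r+1$ distinct roots.}
\end{equation}

Now let $m=(m_j)$ and $c=(c_j)$ be variable, with $c_0=0$. Put $M=m_0+n\sum_{j\geq1}m_j$ and
\[
\Phi=\frac{m_0}{nZ}+\sum_{j=1}^r\frac{m_j}{Z-c_j},\qquad
\Lambda_n(\Phi)=\Phi'+\Phi^2+\frac{n-1}{nZ}\,\Phi .
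\]
For $M\neq0,1$ define the monic polynomial $R_{m,c}$ of degree $2r$ by
\begin{equation}\label{Lambda}
\Lambda_n(\Phi)=\frac{M(M-1)}{n^2}\,\frac{R_{m,c}(Z)}{\prod_{j=0}^r(Z-c_j)^2}.
\end{equation}
It is a homogeneous polynomial in $(Z,c)$, and it is divisible by $Z-c_j$ when $m_j\in\{0,1\}$. For a polynomial of the form (\ref{shape}) we have $z^2F''/F=n^2Z^2\Lambda_n(\Phi)$. Hence, if $(n;m)$ is a shape and the $c_j$ are distinct, then $R_{m,c}$ satisfies (\ref{count}) by Proposition~\ref{flex2}, and $R_{m,c}(c_j)\neq0$ when $m_j\geq2$.

Suppose first that the polynomial $R$ in (\ref{defR}) has exactly $r+1$ distinct roots. Label their multiplicities $d_0,\dots,d_r$, so that $d_j$ is the multiplicity of $c_j$ for $j\in I$. We look for new distinct numbers $c_j$, with $c_0=0$, and for numbers $w_j$ such that
\begin{equation}\label{goal}
R_{m,c}=\prod_{j=0}^r(Z-w_j)^{d_j},\qquad w_j=c_j\ \hbox{ for }j\in I.
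\end{equation}
By (\ref{count}) the $w_j$ are then distinct, so the pattern is the required one.

\medskip
\noindent {\em Step 1. Simple roots.} Put $m_j^0=\min\{m_j,1\}$ and consider the equation $R_{m^0,c}=\prod_{j=0}^r(Z-c_j)^{d_j}$. After division by $\prod_{j=0}^r(Z-c_j)$ it becomes a system of $r-1$ homogeneous equations of positive degrees in $c_1,\dots,c_r$. So it has a nonzero solution.

The polynomial $F_0=z^{m_0^0}\prod_{j\geq1}(z^n-c_j)$ has at least two distinct roots, and $F_0''$ has no free root except possibly $0$. If $F_0(0)=0$ there is no free root. If $F_0(0)\neq0$, the number of multiple roots of $F_0$ is divisible by $n\geq2$. In both cases Proposition~\ref{flex2} shows that $F_0$ has no multiple root. Hence $c_0,\dots,c_r$ are distinct. Rescale them so that $c_1=1$.

\medskip
\noindent {\em Step 2. Deformation of the exponents.} Put $m^\theta=m^0+\theta(m-m^0)$. Let $X$ be the variety of the points $(\theta,c_2,\dots,c_r,(w_j)_{j\in J})$ such that $c_0=0,c_1=1,c_2,\dots,c_r$ are distinct, the number $M$ attached to $m^\theta$ is not $0$ or $1$, and (\ref{goal}) holds for $m^\theta$. After division by $\prod_{j\in I}(Z-c_j)$ there are $r-1+\#J$ equations in $r+\#J$ unknowns. Step~1 gives a point of $X$ with $\theta=0$, so $X$ contains an irreducible algebraic curve through this point. Let $C$ be its smooth projective model.

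We claim that at every point of $C$ where $\theta\in\{0,1\}$, the functions $c_j,w_j$ are regular and the $c_j$ take distinct values. Granting this, $\theta$ is not identically zero, since otherwise all the coordinates would be regular on $C$, hence constant. So $\theta$ is not constant and takes the value $1$, which solves (\ref{goal}).

To prove the claim, expand the coordinates as Laurent series in a local parameter $x$ at the point. We use pseudo-balls of Laurent series, of any integer height. Consider those pseudo-balls $B$ in which the $c_j$ occupy $\sigma_B\geq2$ cells. If there are $V$ of them, then $\sum_B\sigma_B=r+V$, because they are the inner vertices of a rooted tree with $r+1$ leaves.

Fix such a $B$, of height $h$, and choose $c_i\in B$, with $i=0$ if $0\in B$. For $w\in B$ let $\bar w$ be the value of $x^{-h}(w-c_i)$ at $x=0$. Substitute $Z=c_i+x^h\zeta$ and let $x\to0$. Then $x^h\Phi$ tends to a function $\Phi_B(\zeta)$, obtained by keeping the terms with $c_j\in B$ and replacing $c_j$ by $\bar c_j$. The function $x^{2h}\Lambda_n(\Phi)$ tends to $\Lambda_{n'}(\Phi_B)$, where $n'=n$ if $0\in B$, and $n'=1$ otherwise, since then $x^h/Z\to0$.

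As $\theta$ takes the value $0$ or $1$, the function $\Phi_B$ is attached to a shape with first entry $n'$ and with $\sigma_B$ exponents. The exponent is at least $2$ at each point where several $\bar c_j$ coincide. So its polynomial $R_B$ has at least $\sigma_B$ distinct roots, none of them at such a point. On the other hand, taking initial terms in (\ref{Lambda}) and (\ref{goal}) gives
\[
\Lambda_{n'}(\Phi_B)=\hbox{constant}\cdot\frac{\prod_{w_j\in B}(\zeta-\bar w_j)^{d_j}}{\prod_{c_j\in B}(\zeta-\bar c_j)^2}.
\]
So every root of $R_B$ is one of the $\bar w_j$. Thus at least $\sigma_B$ cells of $B$ contain some $w_j$ and at most one of $c_0,\dots,c_r$. These cells, for all $B$, are pairwise disjoint. Hence $r+V\leq r+1$, and $V=1$. All the differences $c_i-c_j$ with $i\neq j$ therefore have the same order, which is $0$ because $c_1-c_0=1$. The $w_j$ are regular, being roots of a monic polynomial with regular coefficients. The claim follows.

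\medskip
\noindent {\em Step 3. Splitting of roots.} Suppose that $R$ has more than $r+1$ distinct roots. Label their multiplicities $d_0,\dots,d_e$ as before, and put $d=d_{r+1}+\dots+d_e$. Solve (\ref{goal}) with $d_1+d$ in place of $d_1$, and let $\hat F$ be the resulting polynomial. We have $w_1\neq0$: either $w_0=0$, or $0$ is not a root of $R_{m,c}$.

In the polynomial $T_u$ attached to $\hat F$ replace, for each $p$ with $p^n=w_1$, a factor $(z-p-u_p)^d$ by $\prod_{l=r+1}^e(z-p-u_p-ltp)^{d_l}$, where $t$ is an indeterminate. Let $E(t,u)$ be the remainder of $\hat F_u''$ on division by the new polynomial. Then $E(0,u)=\cR_{\hat F}(u)$. By Proposition~\ref{flex2} we can apply Lemma~\ref{Hensel}, with $\bU_n$ acting by $(\epsilon u)_{\epsilon p}=\epsilon u_p$.

We get an $n$-symmetric polynomial $\hat F_u$ over $\bC[[t]]$. Its second derivative is divisible by the new polynomial and by $\prod_{m_p\geq2}(z-p-u_p)^{m_p-2}$. These are coprime and their degrees add up to $M-2$, so $(\hat F_u,\hat F_u'')$ has the required pattern. Having a given pattern is a finite system of polynomial equations and inequations over $\bC$ in the roots. It is solvable in $\bC((t))$, hence in $\bC$ by the Nullstellensatz.
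\end{proof}

\section{Higher order polars of a reduced curve}

\begin{Theorem}\label{main}
Let $f\in\bC[[x,y]]$ be reduced, with $1\leq k<\ord f(0,y)<\infty$. Assume that $k=2$, or that all the $k$-vertices of $f$ are elementary. Let $g\in\bC[[x,y]]$ with $g(0,y)\neq0$. Then $(f,g)$ is equisingular to a pair $\bigl(\tilde f,\frac{\partial^k}{\partial y^k}\tilde f\bigr)$ if and only if it satisfies {\rm (A)} and {\rm (B)}.
\end{Theorem}

\begin{proof}
The necessity of (A) is Lemma~\ref{KL}. That of (B) follows from the same lemma and Corollary~\ref{elementary} or, if $k=2$, Proposition~\ref{flex2}.

Assume (A) and (B). By Property~\ref{cells} the pair $(F_B,G_B)$ is $k$-admissible at every $k$-vertex. It has the pattern of $(F,F^{(k)})$ for some $k$-flexible $n_B$-symmetric polynomial $F$. For an elementary vertex this follows from Corollary~\ref{elementary} and Lemma~\ref{positive}, and for $k=2$ from Propositions~\ref{exist} and~\ref{flex2}. By Corollary~\ref{replace} we may therefore assume that, at one $k$-vertex of each conjugacy class, $F_B$ is $k$-flexible and $G_B$ is proportional to $F_B^{(k)}$. The same then holds at the conjugate vertices, where the polynomials differ by a rotation of $z$. Proposition~\ref{lift} finishes the proof.
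\end{proof}

\noindent By (\ref{fatou}), when $k=2$ and (A) holds, condition (B) says the following. Among the cells of a $2$-vertex, those which meet $\Zer g$ but not $\Zer f$ are at least as many as those which contain two or more roots of $f$.

\medskip

\noindent Now let $f$ be irreducible, of characteristic $(b_0,\dots,b_\ell)$. Put $e_i=\gcd(b_0,\dots,b_i)$ and $n_i=e_{i-1}/e_i$, and define $i_k$ by $e_{i_k}\leq k<e_{i_k-1}$. Following \cite{Forum}, an {\em $i$-threshold semi-root} of $f$ is a branch whose characteristic exponents are $b_1/b_0,\dots,b_i/b_0$ and whose contact with $f$ is $b_i/b_0$. The next statement turns \cite[Theorem~6.2]{Forum} into an equivalence.

\begin{Corollary}\label{branch}
Let $f$ be irreducible and $1\leq k<b_0$. The pair $(f,g)$ is equisingular to a pair $(\tilde f,\tilde f^{(k)})$ if and only if $g=\prod_{i=1}^{i_k}\Gamma_1^{(i)}\Gamma_2^{(i)}$, where:
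\begin{enumerate}
\item the order of $\Gamma_1^{(i)}(0,y)$ is $\frac{b_0}{e_{i-1}}[-k\bmod n_i]$; each branch of $\Gamma_1^{(i)}$ has contact $b_i/b_0$ with $f$ and does not have $b_i/b_0$ as a characteristic exponent;
\item $\Gamma_2^{(i)}$ is a product of $\min\{e_i,k\}-\lceil k/n_i\rceil$ $i$-threshold semi-roots of $f$, any two of which have contact $b_i/b_0$.
\end{enumerate}
\end{Corollary}

\begin{proof}
By \cite[Property 4.1]{Forum}, for each $i\leq i_k$ there are $b_0/e_{i-1}$ conjugate $k$-vertices of height $b_i/b_0$, with $F_B=(z^{n_i}-c_B)^{e_i}$ and $c_B\neq0$. There are no others. Since $n_B=n_i$, all of them are elementary. Put $a_i=[-k\bmod n_i]$ and $d_i=\min\{e_i,k\}-\lceil k/n_i\rceil$, so that
\[
e_{i-1}-k=a_i+n_id_i+n_i\max\{e_i-k,0\}.
\]
By Property~\ref{cells}, Corollary~\ref{elementary} and Lemma~\ref{positive}, conditions (A) and (B) imply:
\begin{enumerate}
\item[(C)] Each root of $g$ lies in a cell of a $k$-vertex, this cell being disjoint from $\Zer f$. At a vertex $B$ of height $b_i/b_0$ the cell $B_0$ contains $a_i$ roots of $g$, and the other such cells contain $n_id_i$ roots in all, at most one each.
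\end{enumerate}
Conversely, (C) determines the excesses and the number of roots of $g$ in each pseudo-ball that meets $\Zer f$. As $f^{(k)}$ satisfies (A), (B) and (C), condition (C) implies (A) and (B).

It remains to restate (C). A branch has contact $b_i/b_0$ with $f$ exactly when its roots lie in cells, disjoint from $\Zer f$, of the vertices of that height. Its roots are then equally distributed among these vertices. It has the characteristic exponent $b_i/b_0$ exactly when its roots avoid the cells $B_0$. It has no larger characteristic exponent exactly when no two of its roots share such a cell. Two such branches have contact $b_i/b_0$ exactly when they share no cell. Finally, an $i$-threshold semi-root has $n_i$ roots in each of these vertices. So (C) is equivalent to the stated factorization, and Theorem~\ref{main} applies.
\end{proof}

\noindent Our second theorem has no restriction on $f$ or $k$. For a $k$-vertex $B$ put $a_B=[m(B)-k\bmod n_B]$, and let $h^+(B)$ be the least multiple of $1/N_B$ greater than $h(B)$.

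\begin{Theorem}\label{rigid}
Let $f\in\bC[[x,y]]$ be reduced, with $1\leq k<\ord f(0,y)<\infty$. The pairs $(\tilde f,\tilde f^{(k)})$, for $\tilde f$ equisingular to $f$, are all equisingular if and only if every $k$-vertex $B$ of $f$ is elementary and satisfies one of the following:
\begin{enumerate}
\item $a_B=0$;
\item the cell $B_0$ contains at least $k$ roots of $f$;
\item $a_B=1$, and every branch of $f$ with a root in $B$ has a characteristic exponent in the interval $[h(B),h^+(B))$.
\end{enumerate}
In particular, for a branch this happens if and only if $k\equiv0$ or $-1\pmod{n_i}$ for every $i\leq i_k$.
\end{Theorem}

\begin{proof}
If $a_B>0$, then $n_B\geq2$ and the interval $[h(B),h^+(B))$ contains no multiple of $1/N_B$. So the branch of a root $\alpha\in B$ has a characteristic exponent in this interval if and only if $O(\alpha,\lambda_B)<h^+(B)$. In that case $O(\alpha,\lambda_B)$ is the least such exponent.

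Assume that the conditions hold, and let $\tilde f$ be equisingular to $f$. By Lemma~\ref{KL} and Corollary~\ref{elementary}, the patterns at corresponding $k$-vertices are the same, namely those of Lemma~\ref{positive}. So every terminal cell contains exactly one root of the polar. It meets $\Zer f$ only if it is the cell $B_0$ of a vertex satisfying the third condition. Matching the terminal cells equivariantly, we extend the bijection $\Zer f\to\Zer\tilde f$ to the roots of the polars.

A root $\gamma$ of the polar, lying in a terminal cell $D$, has contact orders with the roots outside $D$ that depend only on the positions of the terminal cells in the tree of $f$. So they are preserved. Suppose that $D=B_0$ also contains a root $\alpha$ of $f$. The stabilizer of $B$ fixes $\gamma$, so $\gamma\in\bC[[x^{1/N_B}]]$ and $O(\gamma,\lambda_B)\geq h^+(B)$. Hence $O(\alpha,\gamma)=O(\alpha,\lambda_B)$, which is also preserved. Thus the two pairs are equisingular.

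\medskip
For the converse, by Corollary~\ref{replace} with $g=1$ we may assume that all the $F_B$ are as in Lemma~\ref{positive}, up to an affine change of $z$. If some $k$-vertex is not elementary, we replace its polynomial by one from Lemma~\ref{nonelementary}. This keeps the type of $f$ and increases $\sum_B\exc_k(F_B,F_B^{(k)})$, which is an invariant of the pair.

Suppose now that some $k$-vertex $B$ satisfies none of the three conditions. Then $B_0$ is a terminal cell containing $a_B\geq1$ roots of $f^{(k)}$. Replace them by any $a_B$ elements of $B_0\cap\bC[[x^{1/N_B}]]$, and make the conjugate changes in the conjugate cells. Let $g$ be a series with the new roots. A pseudo-ball with at least $k$ roots of $f$ contains every terminal cell that it meets. So (A) still holds, and the polynomials at the $k$-vertices are unchanged. By Proposition~\ref{lift}, each of these pairs $(f,g)$ is equisingular to some $(\tilde f,\tilde f^{(k)})$.

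If $a_B\geq2$, we get different types by taking the new roots all equal or all distinct. If $a_B=1$, then $f$ has a root $\lambda_B+cx^{h^+(B)}+\cdots$, where $c$ may be zero. Take $\lambda_B+c'x^{h^+(B)}$ as the new root. The number of pairs $(\alpha,\gamma)\in\Zer f\times\Zer g$ with $O(\alpha,\gamma)>h^+(B)$ is larger for $c'=c$ than for generic $c'$. So again we get different types.

\medskip
For a branch and a vertex $B$ of height $b_i/b_0$, the cell $B_0$ contains no root of $f$, the height is a characteristic exponent, and $a_B=[-k\bmod n_i]$. This gives the last statement.
\end{proof}

\begin{Remark}\label{open}
We do not know whether Theorem~\ref{main} holds for $k\geq3$ when some $k$-vertex is not elementary. Its proof shows that it would suffice to extend Propositions~\ref{flex2} and~\ref{exist} to the $k$th derivative. For all $f$ and $k$, the same proof realizes every pair which satisfies {\rm (A)} and has the patterns of Lemma~\ref{positive}.
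\end{Remark}

\begin{Example}
Let $f$ be the branch with root $x^{5/4}+x^{21/16}$, of characteristic $(16,20,21)$, and let $k=2$. Take odd integers $p\geq3$ and $q\geq11$. The branches $\Gamma_1^{(1)}$, $\Gamma_2^{(1)}$, $\Gamma_1^{(2)}$ with roots $x^{p/2}$, $2x^{5/4}$, $x^{5/4}+x^{q/8}$, together with $\Gamma_2^{(2)}=1$, satisfy the conditions of Corollary~\ref{branch}. Hence for all such $p$ and $q$, some branch of characteristic $(16,20,21)$ has a second polar made of three branches, of characteristics $(2,p)$, $(4,5)$ and $(8,10,q)$.
\end{Example}

\begin{Example}
Let $f=0$ be a union of three ordinary cusps with distinct tangents, none of them equal to $x=0$. The only $2$-vertex has height $1$, and its polynomial has three double roots. Condition {\rm (A)} says that $g$ has multiplicity $4$ and no tangent in common with $xf$. Condition {\rm (B)} says that $g$ has at least three distinct tangents. By Theorem~\ref{main} these are exactly the types of the second polars in this class. For instance, $f=(y^3+15x^2y-70x^3)^2-x^7$ has $f^{(2)}=30(y-x)^2(y^2+2xy+15x^2)$.
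\end{Example}

\begin{thebibliography}{99}

\bibitem{Casas} E. Casas-Alvero, {\em Higher order polar germs}, J. Algebra 240 (2001), 326--337.

\bibitem{CGNPP} K. Cordwell, S. Gilbertson, N. Nuechterlein, K. M. Pilgrim and S. Pinella, {\em On the classification of critically fixed rational maps}, Conform. Geom. Dyn. 19 (2015), 51--94.

\bibitem{Epstein} A. L. Epstein, {\em Infinitesimal Thurston rigidity and the Fatou-Shishikura inequality}, Stony Brook IMS Preprint 1999/1, arXiv:math/9902158.

\bibitem{Forum} E. R. Garc\'{\i}a Barroso and J. Gwo\'zdziewicz, {\em Decompositions of the higher order polars of plane branches}, Forum Math. 29 (2017), arXiv:1602.01143.

\bibitem{QO} E. R. Garc\'{\i}a Barroso and J. Gwo\'zdziewicz, {\em Higher order polars of quasi-ordinary singularities}, Int. Math. Res. Not. (2022), arXiv:1907.03249.

\bibitem{HHI} A. Hefez, M. E. Hernandes and M. F. Hern\'andez Iglesias, {\em On the factorization of the polar of a plane branch}, Springer Proc. Math. Stat. 222 (2018), arXiv:1704.01428.

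\bibitem{KL} T. C. Kuo and Y. C. Lu, {\em On analytic function germs of two complex variables}, Topology 16 (1977), 299--310.

\bibitem{Levin} G. Levin, {\em Multipliers of periodic orbits in spaces of rational maps}, Ergodic Theory Dynam. Systems 31 (2011), arXiv:0809.0379.

\bibitem{MSZ} M. Masternak, M. S\c{e}kalski and M. Zakrzewski, {\em On the Milnor number of the second order polar of a generic non-degenerate branch}, Ann. Polon. Math. 135 (2025), 237--250.

\bibitem{Merle} M. Merle, {\em Invariants polaires des courbes planes}, Invent. Math. 41 (1977), 103--111.

\bibitem{Milnor} J. Milnor, {\em Dynamics in one complex variable}, third edition, Ann. of Math. Stud. 160, Princeton University Press, 2006.

\end{thebibliography}

\end{document}
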